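# Sharp rates for Markovian couplings of the kinetic Langevin diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bou-Rabee, Cox and Schieven showed that Markovian couplings of the kinetic Langevin diffusion with quadratic potential miss the total variation decay rate, provided the friction is supercritical and the initial difference lies in the fast eigenspace. We remove both restrictions for confining quadratic potentials and determine the loss. Away from critical damping it is governed by an exact integral test. At critical damping it is a stretched exponential, whose constant we compute. In discrete time we find the optimal power of the step size in every regime. We also answer a question left open by those authors: if the terminal time is known in advance, a Markovian coupling matches total variation up to a constant, uniformly in the step size.

## 1. Introduction and results

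Fix $\gamma>0$ and $\alpha\ge0$. Let $Z=(X,V)$ and $\tilde Z$ be solutions in $\mathbb R^{2d}$ of
$$dX_t=V_t\,dt,\qquad dV_t=-\alpha X_t\,dt-\gamma V_t\,dt+\sqrt{2\gamma}\,dW_t,\tag{1}$$
with deterministic initial values whose difference is $\Delta z=(\Delta x,\Delta v)\ne0$. Let $A$ be the drift matrix. If $\gamma^2\ge4\alpha$, write its eigenvalues as $-a,-b$ with $0\le a\le b$. Otherwise write them as $-a\pm i\omega$, with $a=\gamma/2$ and $\omega>0$. For a coupling, put
$$F(t)=\mathbb P(Z_t\ne\tilde Z_t)\ \ge\ \mathrm{TV}(t):=d_{\rm TV}(\mathrm{Law}\,Z_t,\mathrm{Law}\,\tilde Z_t).$$

A coupling is *co-adapted* if $W$ and $\tilde W$ are Brownian motions in a common filtration. A coupling of the chains sampled on the grid $h\mathbb N$ is co-adapted if, given the joint past, each chain moves according to its own transition law. A coupling is *Markovian* if, in addition, the pair is a Markov process, not necessarily time-homogeneous. Co-adaptedness is part of the definition of a Markovian coupling in [BK] and is used in the proofs of [BCS].

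### Previous results

Burdzy and Kendall [BuK] initiated the study of efficient couplings, for which $F$ decays as fast as $\mathrm{TV}$. For the Kolmogorov diffusion, Banerjee and Kendall [BK] proved that Markovian couplings are inefficient when the initial velocities agree. They also constructed couplings depending on a horizon $T$ with $F(T)=O(T^{-1})$, where total variation is of order $T^{-3/2}$.

For (1), the best results I know are those of Bou-Rabee, Cox and Schieven [BCS, Theorems 4.3 and 4.5]. They assume $\gamma^2>4\alpha$ and prove the following.

* Every continuous-time Markovian coupling has $F(t)\ge c\min(t^{-1/2},e^{-at})$ for large $t$. This separates $F$ from $\mathrm{TV}$ only when $\Delta v=-b\Delta x$. For all other initial values, the bound has the order of $\mathrm{TV}(t)$ itself.
* If $\Delta v=-b\Delta x$, every Markovian coupling on $h\mathbb N$ has $\liminf F/\mathrm{TV}\ge c/h$.

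They describe the assumption $\gamma^2>4\alpha$ as crucial (Remark 4.6). They leave open whether Markovian couplings depending on both $h$ and the terminal time can achieve the correct rate uniformly in $h$ (Remark 4.11). The later lower bounds of [B] concern mixing times of splitting schemes, rather than the gap between $F$ and $\mathrm{TV}$.

### New results

**Theorem 1 (continuous time).** *Let $\Delta z\neq0$ be arbitrary. In (a)–(c), assume $\alpha>0$.*

*(a) Every co-adapted coupling satisfies $F(t)/\mathrm{TV}(t)\to\infty$.*

*(b) Let $\gamma^2\ne4\alpha$. Put $\kappa=4$ if $\gamma^2<4\alpha$, and $\kappa=(b-a)/a$ if $\gamma^2>4\alpha$. Every co-adapted coupling satisfies*
$$\int_0^\infty\big(e^{at}F(t)\big)^{-\kappa}\,dt<\infty .$$
*Conversely, if $f\ge1$ is nondecreasing and $\int_0^\infty f^{-\kappa}<\infty$, some co-adapted coupling has $F(t)\le Cf(t)e^{-at}$.*

*(c) Let $\gamma^2=4\alpha$, and let $\xi=1.278\ldots$ solve $\xi=1+e^{-\xi}$. Then*
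$$\inf_{\text{co-adapted couplings}}\ \limsup_{t\to\infty}\frac{\log F(t)+\gamma t/2}{\sqrt t}=2\sqrt{\xi\gamma}.$$

*(d) If $\alpha=0$, some co-adapted coupling has $F(t)\le Ct^{-1/2}$, matching the lower bound of [BCS].*

For example, in the underdamped regime the rate $t^{1/4}(\log t)^c\,e^{-\gamma t/2}$ is attainable if and only if $c>1/4$.

**Theorem 2 (discrete time).** *Let $\alpha>0$ and put*
$$\nu=\begin{cases}1/2,&\gamma^2<4\alpha,\\ a/b,&\gamma^2\ge4\alpha,\ \Delta v\ne-b\Delta x,\\ 1,&\gamma^2\ge4\alpha,\ \Delta v=-b\Delta x.\end{cases}$$
*There are $h_0,c,C>0$, depending only on $\alpha,\gamma,\Delta z$, such that the following holds for $h\le h_0$. Every co-adapted coupling on $h\mathbb N$ has $\liminf_{t\to\infty}F/\mathrm{TV}\ge ch^{-\nu}$, and some Markovian coupling has $\limsup_{t\to\infty}F/\mathrm{TV}\le Ch^{-\nu}$.*

**Theorem 3 (known horizon).** *Let $\alpha\ge0$. There is $C=C(\alpha,\gamma)$ such that, for all $d$, $\Delta z$ and $T>0$, some co-adapted coupling has $F(T)\le C\,\mathrm{TV}(T)$. Whenever $T\in h\mathbb N$, some Markovian coupling on $h\mathbb N$ satisfies the same bound.*

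Thus the inefficiency arises only when one coupling must serve all times. All our lower bounds apply to Markovian couplings. Our continuous-time constructions use auxiliary memory, but each yields a Markovian coupling with the same $F$ on every grid. They alternate reflection and synchronous coupling, following the idea of [BCK]; see also [BK, EGZ].

## 2. Preliminaries

Constants $c,C$ do not depend on time or on $h$ unless indicated. In Section 3 they depend only on $\alpha,\gamma$.

**Total variation.** Let $\Sigma_t$ be the covariance of $Z_t$, and let $\Phi$ be the standard normal distribution function. Then
$$\mathrm{TV}(t)=2\Phi\big(\tfrac12|\Sigma_t^{-1/2}e^{tA}\Delta z|\big)-1\asymp\min\big(1,|\Sigma_t^{-1/2}e^{tA}\Delta z|\big).\tag{2}$$
For $\alpha>0$ and large $t$, this is of order $|e^{tA}\Delta z|$. That order is $e^{-bt}$ if $\gamma^2\ge4\alpha$ and $\Delta v=-b\Delta x$. Otherwise it is
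$$\phi(t):=e^{-at}\quad(\gamma^2\ne4\alpha),\qquad \phi(t):=te^{-at}\quad(\gamma^2=4\alpha).$$

**Reduction to $d=1$.** Choose orthonormal coordinates in which $\Delta x$ and $\Delta v$ are supported on at most two coordinates. For upper bounds, couple these coordinates independently and the others synchronously. Then $F\le F_1+F_2$ and $\mathrm{TV}\ge\max(\mathrm{TV}_1,\mathrm{TV}_2)$. For lower bounds, project onto a coordinate whose total variation has the largest order. Projection preserves co-adaptedness. So assume $d=1$.

**From co-adapted to Markovian.** Given a co-adapted coupling on $h\mathbb N$, take as the $n$-th kernel the conditional law of the pair at time $(n+1)h$ given the pair at time $nh$. Its marginals are the correct transition laws. The Markov chain with these kernels has the same one-time joint laws, hence the same $F$. It therefore suffices to construct co-adapted couplings.

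**The difference process.** Put $D=(x,v)=(\tilde Z-Z)/\sqrt{8\gamma}$ and $M=(\tilde W-W)/2$. Then
$$dx=v\,dt,\qquad dv=-(\alpha x+\gamma v)\,dt+dM,\qquad d\langle M\rangle=\sigma_t^2\,dt,\quad0\le\sigma_t\le1 .$$
Under reflection ($d\tilde W=-dW$), $M$ is a Brownian motion. Under synchronous coupling ($d\tilde W=dW$), it is constant. Our constructions are synchronous whenever nothing else is specified.

Let $\tau$ be the first zero of $D$. Coupling synchronously after $\tau$ can only decrease $F$. In continuous time we therefore assume $D=0$ after $\tau$, so that $F(t)=\mathbb P(\tau>t)$. Put $p(t)=e^{at}F(t)$.

By time change and the reflection principle, a continuous martingale started at distance $r$ from a level satisfies
$$\mathbb P(\text{its quadratic variation reaches $s$ before it hits the level})\le r/\sqrt s.\tag{3}$$

**The basic martingale.** If $\gamma^2<4\alpha$, put $q=v+ax$, $y=\omega x$ and $\zeta=q+iy$. Then $d\zeta=(-a+i\omega)\zeta\,dt+dM$, so
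$$N_t:=e^{(a-i\omega)t}\zeta_t\quad\text{satisfies}\quad dN=e^{(a-i\omega)t}dM .$$
If $\gamma^2\ge4\alpha$, put $q=v+bx$, $\beta=b-a$, $N_t=e^{at}q_t$ and $Y_t=e^{bt}x_t$. Then
$$dN=e^{at}dM,\qquad Y_t'=e^{\beta t}N_t .$$
In both cases $N$ is a martingale, and $m(t):=\mathbb E|N_t|$ is continuous and nondecreasing.

In the real case, suppose we reflect from a stopping time $S$ until the first zero $H\ge S$ of $N$. Optional stopping gives $\mathbb E[|N_u|1_{\{u<H\}}\mid\mathcal F_S]=|N_S|$ for $u\ge S$. Hence, for nonincreasing $\psi\ge0$,
$$\mathbb E\big[\psi(H)|Y_H|\,\big|\,\mathcal F_S\big]\le\psi(S)|Y_S|+|N_S|\int_S^\infty e^{\beta u}\psi(u)\,du.\tag{4}$$
Also, for all real $t$,
$$\mathbb P(H>t\mid\mathcal F_S)\le Ce^{-at}\big(e^{aS}+|N_S|\big).\tag{5}$$
This is trivial for $t\le S+1$ and follows from (3) otherwise.

## 3. Coupling at a known time

Put $\|(x,v)\|_\ell=\ell^{-3/2}|x|+\ell^{-1/2}|v|$. Define $T_0>0$ by $\gamma T_0+\alpha T_0^2=1/1200$.

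**Lemma 4.** *For $T\le T_0$, some co-adapted coupling satisfies*
$$\mathbb P(D_T\ne0)+\mathbb E\|D_T\|_T\le C\|D_0\|_T,$$
*with an absolute constant $C$.*

*Proof.* To *kick by $u$* in a time window, reflect until $M$ has changed by $u$ or the window ends. The kick succeeds in the first case. The distance to the target is a Brownian motion absorbed at zero, so it has mean $|u|$ throughout.

Consider a *stage* of length $\ell\le T$, started from $(x_0,v_0)$. Kick by $u_1=-v_0-x_0/\ell$ during its first $\ell/30$ time units, and by $u_2=x_0/\ell$ during its last $\ell/30$. Put $\rho_s=|v_s|+|x_s|/\ell$. Then $|u_i|\le\rho_0$ and $\mathbb E|M_s|\le4\rho_0$. Gronwall's inequality gives
$$\mathbb E\rho_s\le5e^2\rho_0\le40\rho_0\qquad(s\le\ell).$$
Thus $K=\int_0^\ell(\gamma|v_s|+\alpha|x_s|)\,ds$ has mean at most $\rho_0/30$.

If both kicks succeed, then
$$|v_\ell|\le K,\qquad |x_\ell|\le\ell K+\int_0^\ell|M_s-u_1|\,ds .$$
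On this event the integrand vanishes between the windows. Its expectation restricted to this event is at most $\rho_0$ in the first window and $2\rho_0$ in the second. So $\mathbb E[\rho_\ell;\text{success}]\le\rho_0/6$. Using $\|\cdot\|_{\ell/2}\le3\|\cdot\|_\ell$ and (3), we get
$$\mathbb E[\|D_\ell\|_{\ell/2};\text{success}]\le\tfrac12\|D_0\|_\ell,\qquad \mathbb P(\text{failure})\le11\|D_0\|_\ell .$$

Run stages of lengths $\ell_j=2^{-j}T$, $j\ge1$, and couple synchronously after the first failed stage. Let $n_j$ be the expectation of $\|D\|_{\ell_j}$ at the start of stage $j$, restricted to the event that all earlier stages succeeded. Then $n_j\le6\cdot2^{-j}\|D_0\|_T$.

If every stage succeeds, then $D_T=0$ almost surely, by continuity. A first failure at stage $j$ has probability at most $11n_j$. By Gronwall's inequality, it contributes at most $40e^2n_j$ to $\mathbb E\|D_T\|_T$. Sum over $j$. ∎

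*Remark.* The proof uses only the Lipschitz bound on the force, and kicks can be made along any direction of $\mathbb R^d$. So Lemma 4 holds in every dimension for every potential with $\alpha$-Lipschitz gradient.

Call this coupling with $T=T_0$ an *attempt*. An attempt started at a stopping time $S$ satisfies
$$\mathbb E\big[(1+|D_{S+T_0}|)1_{\{\tau>S+T_0\}}\,\big|\,\mathcal F_S\big]\le C|D_S|.\tag{6}$$

**Proof of Theorem 3.** For $T\le T_0$ we have $\Sigma_T\preceq C\,\mathrm{diag}(T^3,T)$, and Gronwall's inequality gives $\|\Delta z\|_T\le e^2\|e^{TA}\Delta z\|_T$. So Lemma 4 and (2) prove the claim.

For $T>T_0$, wait until $T-T_0$ and make an attempt. This gives $F(T)\le C|e^{TA}\Delta z|$, which suffices whenever $\Sigma_T$ stays bounded.

The remaining case is $\alpha=0$ and $T>2T_0$. Here $N=q$ and $\beta=\gamma$. Reflect until $H\wedge(T/2)$, then make an attempt at time $T-T_0$. By (3), (4) and (6),
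$$F(T)\le|q_0|\sqrt{2/T}+Ce^{-\gamma T}\big(|x_0|+|q_0|e^{\gamma T/2}\big)\le C\big(|q_0|T^{-1/2}+e^{-\gamma T}|v_0|\big).$$
The Gaussian variables $V_T+\gamma X_T$ and $V_T$ have variances $2\gamma T$ and at most $1$. Their means in the two copies differ by $\sqrt{8\gamma}\,q_0$ and $\sqrt{8\gamma}\,e^{-\gamma T}v_0$. Hence
$$\mathrm{TV}(T)\ge c\min\big(1,\ |q_0|T^{-1/2}+e^{-\gamma T}|v_0|\big).\qquad ∎$$

## 4. Theorem 1(b) in the underdamped regime

### Lower bound

Put $r=|\zeta|$. By Itô's formula, the drift of $e^{at}\Psi(q_t,y_t)$ is $e^{at}\mathcal L\Psi$, where
$$\mathcal L=a-(aq+\omega y)\partial_q+(\omega q-ay)\partial_y+\tfrac12\sigma^2\partial_q^2 .$$
For $r>0$,
$$\mathcal Lr=\frac{\sigma^2y^2}{2r^3},\qquad\mathcal Lr^5\le-4ar^5+10\sigma^2r^3 .$$
Thus noise increases $m$ unless $y$ is close to zero. The following function accounts for the short time spent near $y=0$.

Let $\eta=y/(\varepsilon q^3)$ and $G=\varepsilon|q|^5\arctan\eta$, with $G=0$ at $q=0$. Then
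$$|\partial_q^jG|\le C\varepsilon|q|^{5-j}\ \ (j=0,1,2),\qquad|y\,\partial_yG|\le\varepsilon|q|^5,\qquad q\,\partial_yG=\frac{|q|^3}{1+\eta^2}.$$
In particular $G$ is $C^2$ in $q$ and $C^1$ in $y$, which suffices for Itô's formula. With $C_1$ independent of $\varepsilon$,
$$\mathcal LG\ge\frac{\omega|q|^3}{1+\eta^2}-C_1\varepsilon(r^5+\sigma^2r^3).$$
Put $B_1=176/\omega$. Choose $\varepsilon$ so that $B_1C_1\varepsilon\le\min(a,1)$ and $B_1|G|\le r^5$. For $B_2>0$, the function $\Psi=B_2r+B_1G-r^5$ satisfies $-2r^5\le\Psi\le B_2r$ and
$$\mathcal L\Psi\ge\frac{B_2\sigma^2y^2}{2r^3}+\frac{176|q|^3}{1+\eta^2}+3ar^5-11\sigma^2r^3 .$$
We absorb the negative term in three cases.

* If $2ar^2\ge11$, it is absorbed by $2ar^5$.
* If $|q|\ge r/2$ and $|\eta|\le1$, it is absorbed by the second term.
* Otherwise $|y|\ge\min(r/2,\varepsilon r^3/8)\ge cr^3$, and it is absorbed by the first term for large $B_2$.

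So $\mathcal L\Psi\ge ar^5$ for all $\sigma\in[0,1]$. Stop when $r$ leaves $(1/n,n)$, use that $|N|$ is a submartingale, and let $n\to\infty$. This gives
$$a\int_0^te^{as}\,\mathbb Er_s^5\,ds\le B_2m(t)+2r_0^5\le Cm(t),$$
since $m\ge r_0>0$. Hölder's inequality gives $m(s)^5\le p(s)^4e^{as}\mathbb Er_s^5$. Therefore $\int_0^tm^5p^{-4}\le Cm(t)$.

The interval on which $2^jr_0\le m<2^{j+1}r_0$ thus contributes at most $C2^{-4j}$ to $\int p^{-4}$. Summing over $j\ge0$ proves the claim, with a bound independent of the coupling. ∎

### Construction

We need a way of meeting that barely increases $m$.

**Lemma 5.** *Let $0<\delta\le1/4$ and $\zeta_0=q(1-i\delta)$, with $q\ne0$ real. Some co-adapted coupling satisfies, at time $t=\pi/(4\omega)$,*
$$\mathbb E|N_t|\le(1+18\delta^2)|\zeta_0|,\qquad\mathbb P(N_t\ne0)\le C(q^2/\delta)^{1/3}.$$

*Proof.* By symmetry take $q>0$. Write $N=R+iI$ and use the clock $s=\tan\omega t\in[0,1]$. Since $dI=-s\,dR$, the process $J=-(I+sR)$ satisfies $dJ=-R\,ds$ and starts at $\delta q$. Under reflection, $d\langle R\rangle\ge ds/(4\omega)$.

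Put $q_k=2^{-k}q$ and $J_k=4^{-k}\delta q$. Stage $k\ge0$ starts from $(R,J)=(q_k,J_k)$ and ends when $J=J_{k+1}$. During the stage, reflect until $R=q_{k+1}$. If the stage ends before that happens, it *fails*, and we couple synchronously from then on, which freezes $N$.

Since $R\ge q_{k+1}$ during stage $k$, it takes $s$-time at most $J_k/q_{k+1}=2^{1-k}\delta$. All stages therefore fit in $s\le4\delta\le1$. Throughout them $0<J\le2\delta R$, so $|I|\le6\delta R$. If no stage fails, $N$ reaches zero. In every case the terminal value satisfies $|N|\le(1+18\delta^2)R$. The first claim follows because $R$ is a martingale.

If stage $k$ fails, then either $R$ reaches $J_k^{1/3}$ before zero, or $R$ stays positive under reflection for $s$-time $\frac34J_k^{2/3}$. By optional stopping and (3), this has probability at most
$$Cq_kJ_k^{-1/3}=C2^{-k/3}(q^2/\delta)^{1/3}.$$
Sum over $k$. ∎

Let $t_n=2\pi n/\omega$ and $\delta_n=1/(4f(t_n)^2)$, so that $\sum\delta_n^2<\infty$. From time $t_n$, wait until $\zeta$ is a real multiple of $1-i\delta_n$. This takes at most $\pi/\omega$. Then apply Lemma 5 and wait until $t_{n+1}$.

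We get $m(t_{n+1})\le(1+18\delta_n^2)m(t_n)$, so $m$ is bounded. By Hölder's inequality,
$$F(t_{n+1})\le C\delta_n^{-1/3}\,\mathbb E|\zeta_{t_n}|^{2/3}\le C\delta_n^{-1/3}F(t_n)^{1/3}\big(e^{-at_n}m(t_n)\big)^{2/3}.$$
Hence $p(t_{n+1})\le Cf(t_n)^{2/3}p(t_n)^{1/3}$. Induction gives $p(t_n)\le\max(1,C^{3/2})f(t_n)$. Monotonicity of $F$ and $f$ extends the bound to all times. ∎

## 5. Lower bounds for real eigenvalues

Assume $0<a\le b$. If $m\equiv0$, then $Y\equiv Y_0\neq0$ and $F\equiv1$, so there is nothing to prove. Assume $m\not\equiv0$.

Itô's formula gives
$$\mathbb E|N_s|^3\le|N_0|^3+3\int_0^se^{2au}m(u)\,du\le C_2^3e^{2as}m(s),\qquad C_2^3=q_0^2+\frac3{2a}.$$
By Hölder's inequality, for any $T$,
$$\mathbb E[|N_s|;\tau>T]\le C_2\,m(s)^{1/3}\big(e^{as}F(T)\big)^{2/3}.\tag{7}$$

Before the processes meet, every increase of $|Y|$ must be undone by a later excursion of $N$ of the opposite sign. Starting such excursions increases $m$. The next lemma quantifies this.

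**Lemma 6.** *On $[t_0,\infty)$, let $\psi\ge0$ be nonincreasing, $T(\cdot)\ge t_0$ nondecreasing, and $K\ge0$ bounded and Borel. Suppose that*
$$\int_g^{T(s)}\big(\psi(s)+\psi(u)\big)e^{\beta u}\,du\le2K(g)\qquad\text{whenever }t_0\le s\le g\le T(s).\tag{8}$$
*Then*
$$\int_{t_0}^\infty\psi(s)e^{\beta s}m(s)\,ds\le\psi(t_0)\mathbb E|Y_{t_0}|+2\int_{t_0}^\infty\psi(s)e^{\beta s}\,\mathbb E[|N_s|;\tau>T(s)]\,ds+\int_{t_0}^\infty K\,dm.\tag{9}$$

*Proof.* **Step 1: pairing crossings.** By the area formula, the left side is the expectation of
$$\int_{t_0}^\infty\psi(s)|Y'_s|\,ds=\int_{\mathbb R}\ \sum_{s\ge t_0:\,Y_s=y}\psi(s)\,dy .$$
Call a time $s$ *outward* if $N_sY_s>0$, and *inward* if $N_sY_s<0$. Almost every $y$ is a regular value of the $C^1$ path $Y$. Its crossing times are then locally finite and alternate between outward and inward. Pair each outward crossing with the next crossing, if there is one.

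An unpaired inward crossing must be the first crossing of a level between $0$ and $Y_{t_0}$. Such crossings contribute at most the first term on the right of (9). Outward crossings $s$ with $\tau>T(s)$, together with their partners, contribute at most the second term. Every other outward crossing $s$ has a partner $u\le T(s)$, because $Y_\tau=0$.

For inward $u$, let $s(u)=\max\{s\in[t_0,u):Y_s=Y_u\}$, when this set is nonempty. Define the adapted process
$$\chi_u=\big(\psi(s(u))+\psi(u)\big)e^{\beta u}$$
if $u$ is inward, $s(u)$ exists and $u\le T(s(u))$. Put $\chi_u=0$ otherwise. By the area formula, the remaining pairs contribute at most $\mathbb E\int_{t_0}^\infty\chi_u|N_u|\,du$.

**Step 2: one excursion.** Fix $t$. Let $g$ be the last zero of $N$ in $[t_0,t]$, with $g=t_0$ if there is none. Suppose $N_t\ne0$ and $\chi_u>0$ for some $u\in(g,t]$.

Since $Y$ is strictly monotone on $[g,t]$, we have $t_0\le s(u)<g$ and $N_tY_g<0$. For $g<u'<u$, the value $Y_{u'}$ lies strictly between $Y_{s(u)}$ and $Y_g$. Hence $s(u')>s(u)$, and (8) with $s=s(u)$ gives $\int_g^u\chi\le2K(g)$. Taking the supremum over such $u$, we obtain in all cases
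$$|N_t|\int_g^t\chi_u\,du\le K(g)1_{\{g>t_0\}}\big(|N_t|-N_t\operatorname{sgn}Y_g\big).\tag{10}$$

**Step 3: expectations.** Optional stopping gives
$$\mathbb E\big[|N_t|1_{\{g<u\}}\,\big|\,\mathcal F_u\big]=|N_u|\qquad(t_0<u\le t).$$
So the left side of (10) has expectation $\mathbb E\int_{t_0}^t\chi_u|N_u|\,du$. The same identity gives $\mathbb E[|N_t|;g<u]=m(u)$, whence
$$\mathbb E\big[K(g)1_{\{g>t_0\}}|N_t|\big]=\int_{t_0}^tK\,dm .$$
Finally, the Azéma–Yor balayage formula [RY, Chapter VI, §4] states that
$$k_{g_t}N_t=k_{t_0}N_{t_0}+\int_{t_0}^tk_{g_s}\,dN_s$$
for bounded predictable $k$, where $g_s$ is the last zero before $s$. With $k_s=K(s)1_{\{s>t_0\}}\operatorname{sgn}Y_s$, it shows that the signed term in (10) has mean zero. Let $t\to\infty$. ∎

### Lower bound in Theorem 1(b)

Here $\beta>0$ and $\kappa=\beta/a$. Consider a finite interval $[t_0,t_1]$ on which $0<\mu\le m\le2\mu$. Define $\delta$ by $C_2\delta^{2/3}=1/4$, and set
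$$T(s)=t_1\wedge\inf\{t\ge t_0:F(t)\le\delta\mu e^{-as}\},\qquad\psi(s)=e^{-\beta T(s)}-e^{-\beta t_1}.$$
Since $F(t_1)>0$, the function $\psi$ has compact support. Condition (8) holds with $K=\beta^{-1}1_{[t_0,t_1]}$.

Where $\psi(s)>0$, right-continuity of $F$ gives $e^{as}F(T(s))\le\delta m(s)$. By (7), the middle term on the right of (9) is therefore at most half the left side. Also $\mathbb E|Y_{t_0}|\le|Y_0|+2\mu e^{\beta t_0}/\beta$. Hence
$$\mu\int_{t_0}^\infty\psi(s)e^{\beta s}ds\le2|Y_0|+6\mu/\beta .$$
On the other hand, $\psi(s)=\beta\int_{t_0}^{t_1}e^{-\beta t}1_{\{F(t)\le\delta\mu e^{-as}\}}dt$. Fubini's theorem gives
$$\int_{t_0}^\infty\psi(s)e^{\beta s}ds=\int_{t_0}^{t_1}e^{-\beta t}\Big[\Big(\frac{\delta\mu}{F(t)}\Big)^\kappa-e^{\beta t_0}\Big]^+dt\ge(\delta\mu)^\kappa\int_{t_0}^{t_1}p^{-\kappa}\,dt-\frac1\beta .$$
Thus
$$\int_{t_0}^{t_1}p^{-\kappa}\,dt\le(\delta\mu)^{-\kappa}\big(2|Y_0|/\mu+7/\beta\big).$$
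By monotone convergence this also holds for $t_1=\infty$. Choose $t_*$ with $m(t_*)>0$ and sum over $\mu=2^jm(t_*)$, $j\ge0$. The integral over $[0,t_*]$ is finite because $F(t_*)>0$. ∎

### Lower bound in Theorem 1(c)

Here $\beta=0$ and $\gamma=2a$. Suppose that $F(t)\le Ce^{-at+c\sqrt t}$ for some $0<c<\sqrt{8a\xi}$. Taking $T=s$ in (7) gives $m\le Cp$, so
$$l_*:=\limsup_{t\to\infty}t^{-1/2}\log m(t)\in[0,c].$$
Since $l_*(c-l_*)\le c^2/4<2a\xi$, we can choose $k>0$ with $c-ak<l_*$ and $kl_*<2\xi$.

Choose $l_2>l_*$ with $kl_2<2\xi$. If $l_*=0$, put $l_1=0$. Otherwise choose $l_1$ with $\max(0,c-ak)<l_1<l_*$. Since $m$ is nondecreasing and not identically zero, in both cases
$$c-ak<l_1,\qquad\int_0^\infty e^{-l_1\sqrt s}m(s)\,ds=\infty.\tag{11}$$

For $n\ge1$, set $t_0=0$ and
$$T(s)=s+k\sqrt s,\qquad\psi(s)=\min\big(e^{-l_1\sqrt s},ne^{-l_2\sqrt s}\big),\qquad\Psi(g)=\int_g^\infty\psi .$$
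Note that $\int\psi m<\infty$.

To check (8), let $0<s\le g\le T=T(s)$ and $\mu=l_2/(2\sqrt s)$. Then $\psi(u)\ge\psi(s)e^{-\mu(u-s)}$ for $u\ge s$. The definition of $\xi$ gives $e^y+1\ge e^\xi y$ for all $y$, as one sees by minimizing the difference at $y=\xi$. Therefore
$$\Psi(g)+\Psi(T)\ge\psi(s)e^{-kl_2/2}\,\frac{e^{\mu(T-g)}+1}{\mu}\ge\frac{\psi(s)(T-g)}\theta,\qquad\theta:=e^{kl_2/2-\xi}<1 .$$
The left side of (8) equals $\psi(s)(T-g)+\Psi(g)-\Psi(T)$, so it is at most $(1+\theta)\Psi(g)$. We may take $K=\frac{1+\theta}2\Psi$. By Fubini's theorem, $\int K\,dm\le\frac{1+\theta}2\int\psi m$.

By (7) and Young's inequality,
$$2\,\mathbb E[|N_s|;\tau>T(s)]\le\tfrac{1-\theta}4m(s)+Ce^{(c-ak)\sqrt s}.$$
Now (9) yields
$$\frac{1-\theta}4\int_0^\infty\psi m\,ds\le|Y_0|+C\int_0^\infty e^{(c-ak-l_1)\sqrt s}\,ds .$$
The right side is finite and independent of $n$. Letting $n\to\infty$ contradicts (11). Since $\sqrt{8a\xi}=2\sqrt{\xi\gamma}$, this proves the lower bound. ∎

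## 6. Constructions for real eigenvalues

Each construction repeats a cycle until the processes meet. Cycles start at times $S_0<S_1<\cdots$. We write $S,S'$ for consecutive starting times and work on $\{S<\tau\}$. Every cycle begins by reflecting until the first zero $H\ge S$ of $N$. Cycle lengths are bounded below, so the $S_j$ do not accumulate.

### Theorem 1(b), overdamped regime

Define $w(t)$ by $e^{aw(t)}=\Lambda f(t)$, with $\Lambda\ge1$. After $H$, wait for time $w(H)$ and then make an attempt.

Put $\Gamma_t=e^{at}(1+|D_t|)1_{\{\tau>t\}}$. While we wait, $N=0$ and $Y$ is constant. By (6) and (4),
$$\mathbb E[\Gamma_{S'}\mid\mathcal F_S]\le C\Lambda^{-\kappa}\,\mathbb E\big[e^{-\beta H}f(H)^{-\kappa}|Y_H|\,\big|\,\mathcal F_S\big]\le C\Lambda^{-\kappa}\Big(1+\int_0^\infty f^{-\kappa}\Big)\Gamma_S .$$
For large $\Lambda$ this is at most $\Gamma_S/2$, so $\sum_j\mathbb E\Gamma_{S_j}<\infty$.

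A cycle still running at time $t$ has $H>t-w(t)-T_0$. By (5),
$$F(t)\le Ce^{-a(t-w(t))}\sum_j\mathbb E\Gamma_{S_j}\le Cf(t)e^{-at}.\qquad ∎$$

### Theorem 1(c)

Fix $k,l>0$ with $\lambda:=kl/2>\xi$, so that $1+e^{-\lambda}<\lambda$. Put
$$\Psi(t)=e^{-l\sqrt t},\qquad\psi(t)=-\Psi'(t)=\frac{\lambda\Psi(t)}{k\sqrt t},\qquad\Gamma_t=\Psi(t)\big(|N_t|+\eta|Y_t|+\eta e^{at}\big)1_{\{\tau>t\}}.$$
We will choose $\varepsilon$ small, then $\eta$ small, then the deterministic starting time $S_0$ large. After $H$, the cycle continues as follows.

1. Wait until the first $H'\ge H$ with $|Y_H|\le e^{aH'}$. Put $w=k\sqrt{H'}$ and $u=Y_H/w$.
2. In the window $[H',H'+\varepsilon]$, reflect until $N=-u$.
3. In the window $[H'+w,H'+w+\varepsilon]$, reflect until $N=0$.
4. Make an attempt.

If the target in step 2 or 3 is missed, the cycle ends with that window. We estimate $\Gamma_{S'}$, taking expectations conditionally on $\mathcal F_{H'}$.

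*A miss in step 2.* By (3), this has probability at most $|u|e^{-aH'}/\sqrt\varepsilon\le1/(w\sqrt\varepsilon)$. For large $S_0$ this is at most $\varepsilon$. Throughout the window, $\mathbb E|N+u|=|u|$. Since $|Y_H|=w|u|$, we obtain
$$\mathbb E[|N_{S'}|;\text{miss}]\le(1+\varepsilon)|u|,\qquad\mathbb E[|Y_{S'}|+e^{aS'};\text{miss}]\le C_\varepsilon|u|.$$

*Success in step 2.* Throughout the window of step 3, the mean of $|N|$ restricted to this event is at most $|u|$. Since $Y_H=uw$,
$$Y_{H'+w+\varepsilon}=\int_{H'}^{H'+\varepsilon}(N_s+u)\,ds+\int_{H'+w}^{H'+w+\varepsilon}N_s\,ds .$$
The restricted mean of its absolute value is therefore at most $2\varepsilon|u|$.

A miss in step 3 has probability at most $|u|e^{-a(H'+w)}/\sqrt\varepsilon$. It contributes at most $|u|$ to the mean of $|N_{S'}|$, and at most $C_\varepsilon|u|$ to that of $|Y_{S'}|+e^{aS'}$. By (6), step 4 contributes at most $C\varepsilon|u|\Psi(H')$ to the mean of $\Gamma_{S'}$.

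Altogether,
$$\mathbb E[\Gamma_{S'}\mid\mathcal F_{H'}]\le|u|\Psi(H')\Big(1+\frac{\Psi(H'+w)}{\Psi(H')}+C\varepsilon+C_\varepsilon\eta\Big).$$
The ratio tends to $e^{-\lambda}$ as $H'\to\infty$. We can thus choose the parameters so that the bracket is at most $\theta\lambda$ for some $\theta<1$, and so that $\psi\le\eta\Psi$ on $[S_0,\infty)$. The right side is then at most $\theta\psi(H')|Y_H|\le\theta\psi(H)|Y_H|$. By (4),
$$\mathbb E[\Gamma_{S'}\mid\mathcal F_S]\le\theta\big(\psi(S)|Y_S|+\Psi(S)|N_S|\big)\le\theta\,\Gamma_S .$$

A cycle running at time $t$ has $H'>t':=t-k\sqrt t-1-T_0$. So either $H>t'$, or $H\le t'$ and $|Y_H|>e^{at'}$. On $\{S\le t\}$, inequalities (5), (4) and Markov's inequality bound the conditional probability of this by
$$Ce^{-at'}\big(e^{aS}+|Y_S|+(1+t)|N_S|\big)\le C(1+t)e^{-at'}\,\Gamma_S/\Psi(t).$$
Summing over cycles gives
$$F(t)\le C(1+t)e^{-at+(ak+l)\sqrt t}.$$
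The infimum of $ak+l$ subject to $kl>2\xi$ is $2\sqrt{2a\xi}=2\sqrt{\xi\gamma}$. ∎

### Theorem 1(d)

After $H$, wait a fixed time $w$ and make an attempt. Under reflection $q$ is a Brownian motion, so $\mathbb E[e^{-\gamma(H-u)}\mid\mathcal F_u]=e^{-\sqrt{2\gamma}|q_u|}$ for $S\le u<H$. The Green function of Brownian motion killed at zero is at most $2y$ at the point $y>0$. Since $x'=q-\gamma x$,
$$\mathbb E[|x_H|\mid\mathcal F_S]\le|x_S|+\int_0^\infty2y^2e^{-\sqrt{2\gamma}\,y}\,dy .$$
Put $\Gamma_t=(1+|D_t|)1_{\{\tau>t\}}$. For large $w$, (6) gives $\mathbb E\Gamma_{S_j}\le4^{-j}\Gamma_0$. By (3), $\mathbb P(S'-S>r\mid\mathcal F_S)\le C\Gamma_S/\sqrt r$.

If $\tau>t$, some cycle $j$ started before $\tau$ lasts longer than $2^{-j-1}t$. Hence $F(t)\le C\sum_j4^{-j}2^{j/2}t^{-1/2}$. ∎

## 7. Discrete time

We prove Theorem 2 and deduce Theorem 1(a). Take $h_0\le1$ small. In the lower bounds, all times lie in $h\mathbb N$.

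**Lemma 7.** *Let $U,\tilde U$ be Gaussian with equal variances at most $\varrho^2$, and let $\mu=\mathbb E\tilde U-\mathbb EU$. Suppose $J\ge0$ and $\tilde U-U\le J$ outside an event $B$. Then, with an absolute constant $c>0$,*
$$\varrho\,\mathbb P(B)+\mathbb EJ\ge c\min(\varrho,\mu^+).$$

*Proof.* Assume $\mu>0$ and put $g(x)=\Phi((x-\mathbb EU)/\varrho)$. Then $g(\tilde U)-g(U)\le1_B+J/\varrho$. The left side has mean $\Phi\big(\mu/\sqrt{\varrho^2+\operatorname{Var}U}\big)-\frac12$. ∎

### Lower bounds

The process $N$ is still a martingale on the grid. Let $m_\infty=\lim m(t)\in[0,\infty]$. Put $\nu_0=a/b$ in the real case and $\nu_0=1/2$ in the complex case. We claim that
$$\liminf_{t\to\infty}F(t)/\phi(t)\ge c\,h^{-\nu_0}m_\infty.\tag{12}$$
Conditioning on $\mathcal F_s$ and using (2) and Fatou's lemma gives $\liminf F/\phi\ge c\,m(s)$. This proves (12) if $m_\infty=\infty$. Otherwise $\varepsilon_s:=m_\infty-m(s)\to0$. We fix $s$ and apply Lemma 7 conditionally on $\mathcal F_s$, with $B=\{Z_t\ne\tilde Z_t\}$.

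**Real eigenvalues.** One step reads
$$x_{u+h}=e^{-bh}x_u+c_hq_u+\tilde G_u-G_u,\qquad c_h=\int_0^he^{-b(h-r)-ar}\,dr\in(0,h].$$
Each of $(G_u)$ and $(\tilde G_u)$ is the innovation sequence of one chain. Its terms are independent centred Gaussians of variance $\frac14\int_0^hc_r^2\,dr\le h^3/12$.

Choose a grid length $\ell$ with $1\le he^{b\ell}\le e^b$. For $r\ge s$ and $t=r+\ell$, put
$$U=\operatorname{sgn}(N_s)\Big(\frac{X_r}{\sqrt{8\gamma}}+\sum_{r\le u<t}e^{b(u+h-r)}G_u\Big),$$
and define $\tilde U$ likewise from the second chain. Their conditional variances are equal and at most $C+Ch^2e^{2b\ell}\le C$. Their conditional mean difference is
$$\operatorname{sgn}(N_s)\,e^{-br}\Big(Y_s+N_s\int_s^re^{\beta u}du\Big)=\big(c_*|N_s|+o(1)\big)\phi(r)\qquad(r\to\infty),$$
where $c_*=1/\beta$ if $\beta>0$ and $c_*=1$ if $\beta=0$.

Outside $B$ we have $x_t=0$, so
$$\tilde U-U\le J:=c_h\sum_{r\le u<t}e^{b(u+h-r)}\big(\operatorname{sgn}(N_s)q_u\big)^- .$$
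The martingale property gives $\mathbb E(\operatorname{sgn}(N_s)N_u)^-\le\varepsilon_s/2$. Hence $\mathbb EJ\le C_he^{-ar}\varepsilon_s$. Lemma 7 and Fatou's lemma now give
$$\liminf_{r\to\infty}F(r+\ell)/\phi(r)\ge c\,m(s)-C_h\varepsilon_s .$$
Let $s\to\infty$. Since $\phi(r)/\phi(r+\ell)\to e^{a\ell}\ge h^{-a/b}$, this proves (12).

**Complex eigenvalues.** Now $N_{u+h}-N_u=\tilde G_u-G_u$, where each innovation has the law of $\frac12\int_u^{u+h}e^{(a-i\omega)r}dW_r$. Let $\theta=\arg N_s$, with $\arg0=0$, and write $e^{-i\theta}N_u=R_u+iI_u$. For $u\ge s$ we have $\mathbb ER_u=m(s)$. By Cauchy–Schwarz,
$$\mathbb E|I_u|\le\big(\mathbb E(|N_u|-R_u)\;\mathbb E(|N_u|+R_u)\big)^{1/2}\le(2m_\infty\varepsilon_s)^{1/2}.$$

Choose $\ell$ with $e^{-2a\ell}\le h$, let $t>s+\ell$, and put $\theta_u=\theta+\omega u$. Define $k_u=\cot\theta_u$ if $u\ge t-\ell$ and $|\sin\theta_u|\ge h$. Put $k_u=0$ otherwise. Set
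$$U=\sum_{s\le u<t}(\operatorname{Re}+k_u\operatorname{Im})(e^{-i\theta}G_u),\qquad\tilde U=|N_s|+\sum_{s\le u<t}(\operatorname{Re}+k_u\operatorname{Im})(e^{-i\theta}\tilde G_u).$$

We bound their common conditional variance. The terms with $u<t-\ell$ contribute at most $Ce^{2a(t-\ell)}\le Che^{2at}$. Since
$$\cos\theta_r-\cot\theta_u\sin\theta_r=\frac{\sin(\omega(u-r))}{\sin\theta_u},$$
each later term has variance at most $Che^{2au}\min(1,h^2/\sin^2\theta_u)$. The phases $\theta_u$ are spaced $\omega h$ apart, so these minima sum to at most $C$ over any half period. The total variance is therefore at most $\varrho^2:=Che^{2at}$.

Outside $B$ we have $R_t=0$, so
$$\tilde U-U\le J:=\sum_{s\le u<t}|k_u|\,|I_{u+h}-I_u|,\qquad\mathbb EJ\le C_h(m_\infty\varepsilon_s)^{1/2}.$$
Apply Lemma 7, let $t\to\infty$, and then let $s\to\infty$. This gives $\liminf\sqrt h\,e^{at}F(t)\ge c\,m_\infty$, which is (12).

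**Conclusion.** If $N_0\ne0$, then $m_\infty\ge|N_0|$, and (12) is the required bound. Otherwise we are in the real case with $q_0=0$, and $\mathrm{TV}(t)\asymp e^{-bt}=o(\phi(t))$. If $m_\infty>0$, then (12) gives $F/\mathrm{TV}\to\infty$. If $m_\infty=0$, we argue as in [BCS, Lemma 4.10]. In that case
$$x_t=e^{-bt}x_0+\sum_{u<t}e^{-b(t-u-h)}(\tilde G_u-G_u),$$
and each of the two Gaussian sums has variance at most $Ch^2$. Lemma 7 with $J=0$ gives $F(t)\ge c\min(1,h^{-1}e^{-bt}|x_0|)$. ∎

### Upper bounds

We use [BCS, Theorem 5.1], which builds on [DM]. It states that the iterated one-shot coupling, which is Markovian, satisfies
$$F(t)=2\Phi\big(\tfrac12\Theta_t^{-1/2}\big)-1,\qquad\Theta_t=\sum_{u\in h\mathbb N,\ 0<u\le t}\big|\Sigma_h^{-1/2}e^{uA}\Delta z\big|^{-2}.$$
In particular $F(t)\le\Theta_t^{-1/2}$.

After scaling on both sides by $\mathrm{diag}(h^{-3/2},h^{-1/2})$, the matrix $\Sigma_h$ converges to the positive definite matrix $2\gamma\left(\begin{smallmatrix}1/3&1/2\\1/2&1\end{smallmatrix}\right)$. So for $h\le h_0$,
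$$|\Sigma_h^{-1/2}(x,v)|^2\le C(x^2/h^3+v^2/h).$$
Keeping only the terms of $\Theta_t$ with $u\in(t-1,t]$ gives
$$F(t)\le Ch^{-1}|e^{tA}\Delta z|\qquad(t\ge1).\tag{13}$$
This settles every case with $\nu=1$.

In the underdamped case, the last full period before $t$ contains a grid time within $h$ of a zero of the position component of $e^{uA}\Delta z$. That single term gives $\Theta_t\ge che^{2at}$. Hence $F(t)\le Ch^{-1/2}e^{-at}$.

In the remaining overdamped case, reflect in continuous time until the first zero $H$ of $N$. Wait until the next grid time, and then use the iterated one-shot coupling. Put $\ell=2+b^{-1}\log(1/h)$. By (5), (13) and (4), for $t\ge\ell$,
$$\begin{aligned}F(t)&\le\mathbb P(H>t-\ell)+Ch^{-1}e^{-bt}\,\mathbb E[|Y_H|;H\le t-\ell]\\&\le Ce^{-at}\big(e^{a\ell}+h^{-1}e^{-\beta\ell}\big)\le Ch^{-a/b}e^{-at}.\end{aligned}$$
By Section 2, a Markovian coupling has the same $F$ on the grid. This proves Theorem 2. ∎

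**Proof of Theorem 1(a).** A continuous-time co-adapted coupling restricts to a co-adapted coupling on every grid. Let $t^+$ be the first grid time after $t$. Then $F(t)\ge F(t^+)$, and (2) gives $\mathrm{TV}(t)\le C\,\mathrm{TV}(t^+)$ for large $t$. By Theorem 2,
$$\liminf_{t\to\infty}F(t)/\mathrm{TV}(t)\ge ch^{-\nu}$$
for every $h\le h_0$. Let $h\to0$. ∎
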